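\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tl}{\tilde}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\LARGE\bf Completeness of multiple dualities obtained from\\[4pt]
superconformal index identities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the identities between superconformal indices of $SU(N)$ and $Sp(2N)$ supersymmetric QCD for all numbers of colours and flavours. The dual theory may contain arbitrary gauge singlets, and its chemical potentials may be any invertible real affine functions of the electric ones. We prove that, outside the s-confining case, every such identity is a chain of Seiberg and Intriligator--Pouliot dualities. The number of dual frames is exactly $72$ for $SU(2)$ with four flavours, $2+\frac12\binom{2N_f}{N_f}$ for $SU(2)$ with $N_f\ge5$ and its duals, and $2$ in all other non-confining cases. The $72$ known frames of the $Sp(2N)$ theory with an antisymmetric tensor and eight fundamentals are likewise shown to be complete for every $N$.
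\end{abstract}

\section{Introduction and summary}

The superconformal index~\cite{Rom,Kinney} turns a Seiberg duality into an identity between elliptic hypergeometric integrals~\cite{DO}. For SQCD with unitary and symplectic gauge groups the required identities are theorems of Rains~\cite{Rains}. The logic can also be reversed, so that an integral identity suggests a duality. In this way Spiridonov and Vartanov (SV)~\cite{SV} obtained $72$ descriptions of $SU(2)$ SQCD with $N_f=4$, permuted by the Weyl group $W(E_7)$. They found as many for the $Sp(2N)$ theory with an antisymmetric tensor, and $36$ for $SU(2)$ with $N_f=3$.

Khmelnitsky~\cite{Kh} showed that the $SU(2)$ identities on this list contain no unknown duality. The $72$ descriptions are the electric theory and the duals of Refs.~\cite{Seiberg,IP,CSST}, with different identifications of the flavour currents, and the $36$ follow from them by a mass deformation. Later, Dimofte and Gaiotto~\cite{DG} related the action of $W(E_7)$ to an enhanced flavour symmetry. Razamat and Zafrir~\cite{RZ} studied its higher rank version and extended it to orbits of $W(E_8)$. Bajeot, Benvenuti and Sacchi~\cite{BBS} derived a self-duality of the rank $N$ theory from basic dualities by deconfinement.

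These works construct or interpret particular identities. They leave open whether further identities exist, either for $SU(2)$ or for SQCD with more colours. We are not aware of an earlier converse to the theorems of Rains. The closest negative result that we know is due to Nakayama and Okazaki~\cite{NO}, who use zeros of the unflavoured index, located from its series expansion, to exclude a confining description of $SU(2)$ SQCD with $N_f=4,5$.

In this paper we prove the converse. We compare two SQCD theories with arbitrary unitary or symplectic gauge groups, add any set of gauge singlets, and allow any invertible identification of the flavour and $R$-symmetries. Unless the theories confine, their indices agree only when the identification is a chain of known dualities. Thus the conclusion of Ref.~\cite{Kh}, reached there for a given list of $SU(2)$ identities, holds for every possible identity in this class. Table~\ref{tab} gives the resulting numbers of frames. In particular, $W(E_7)$ is the full symmetry group of the $SU(2)$, $N_f=4$ index modulo singlets.

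The proof uses zeros and poles. A singlet contributes a series of poles to the index together with a reflected series of zeros. A meson or baryon of a non-confining theory also contributes a series of poles, but we show that the zeros are then absent. No set of singlets can compensate for this. The index therefore remembers each meson and baryon up to a flip, and the classification becomes a finite problem about their charges.

Our statements concern the integrals, and their only non-elementary input is the work of Rains. We do not treat orthogonal or product gauge groups, or duals whose superpotential lowers the rank of the symmetry acting on the charged fields.

The plan is as follows. Section~2 recalls the known identities and states the result precisely. In Section~3 we derive a matching condition for mesons and baryons, and in Section~4 we solve it. Section~5 treats the theory with an antisymmetric tensor. In Section~6 we return to $N_f=3$, where the index behaves quite differently.

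\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llc}
\hline\hline
Theory & Range & Frames\\
\hline
$SU(2)$ & $N_f=4$ & $72$\\
$SU(2)$, $Sp(2N_f-6)$, $SU(N_f-2)$ & $N_f\ge5$ & $2+\frac12\binom{2N_f}{N_f}$\\
$Sp(2N)$ & $2\le N\le N_f-4$ & $2$\\
$SU(N)$ & $3\le N\le N_f-3$ & $2$\\
$Sp(2N)$ with an antisymmetric tensor & $N\ge2$, $N_f=4$ & $72$\\
\hline
\end{tabular}
\caption{Exact numbers of dual frames, the electric theory included.\label{tab}}
\end{table}

\section{SQCD indices and their known identities}

Write $e(x)=e^{2\pi ix}$, $p=e(\tau_1)$, $q=e(\tau_2)$ with $\im\tau_{1,2}>0$, and put $\sigma=\tau_1+\tau_2$. We fix $p,q$ such that $p^aq^b\ne1$ for all integers $(a,b)\neq(0,0)$. An identity valid for all $p,q$ holds in particular at this point. Define
\be
D(x)=\prod_{a,b\ge0}\bigl(1-p^aq^be(x)\bigr),\qquad
\Gamma(x)=\frac{D(\sigma-x)}{D(x)}=\frac1{\Gamma(\sigma-x)}\,.
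\ee
The zeros of $D(x)$ have $\im x\le0$, and those of $D(\sigma-x)$ have $\im x>0$. A chiral field with $R$-charge $R$ and flavour chemical potential $m$ contributes $\Gamma(R\sigma/2+m)$ to the index. The sign $\equiv$ will denote equality up to a constant integer.

Each theory $T$ has $2N_f$ charged multiplets with chemical potentials $u_1,\dots,u_{2N_f}$. For the gauge group $Sp(2N)$, $N\ge1$, put $\tl N=N_f-N-2\ge0$. The index is
\be\label{Sp}
I_T=\frac{\kappa^N}{2^NN!}\int_{[0,1]^N}\!d^Nx\,
\frac{\prod_{k,r}\Gamma(u_r\pm x_k)}
{\prod_k\Gamma(\pm2x_k)\prod_{k<l}\Gamma(\pm x_k\pm x_l)}\,,
\qquad \sum_ru_r=(\tl N+1)\sigma ,
\ee
where $\kappa=\prod_{a\ge1}(1-p^a)(1-q^a)$ and all choices of signs are multiplied. For $SU(N)$, $N\ge2$, put $\tl N=N_f-N\ge1$ and denote the antiquark potentials by $\tl u_j=u_{N_f+j}$. With $\sum_kx_k=0$,
\be\label{SU}
I_T=\frac{\kappa^{N-1}}{N!}\int_{[0,1]^{N-1}}\!d^{N-1}x\,
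\frac{\prod_{k}\prod_{i=1}^{N_f}\Gamma(u_i+x_k)\Gamma(\tl u_i-x_k)}
{\prod_{k\ne l}\Gamma(x_k-x_l)}\,,
\qquad \sum_ru_r=\tl N\sigma .
\ee
These formulas apply when all $\im u_r>0$. They are continued meromorphically to the whole affine space $U_T$ defined by the anomaly constraint on $\sum_ru_r$.

By the \emph{moduli} of $T$ we mean the chemical potentials $w(u)$ of its basic gauge invariants. For $Sp(2N)$ these are the mesons $u_r+u_s$, $r<s$. For $SU(N)$ they are the mesons $u_i+\tl u_j$, the baryons $\sum_{i\in I}u_i$ and the antibaryons $\sum_{j\in J}\tl u_j$, with $|I|=|J|=N$. The two descriptions of $SU(2)=Sp(2)$ give the same index and the same moduli.

The linear part of a modulus is a vector in $V=\mathbb R^{2N_f}/\mathbb R\one$, where $\one=(1,\dots,1)$. It is the indicator vector of a set of fewer than $N_f$ labels. Hence the linear parts of distinct moduli are never proportional.

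The symplectic theories with $\tl N=0$ and the unitary ones with $\tl N=1$ are s-confining, and their index is $\prod_w\Gamma(w)$~\cite{Spi,Rains}. All other theories will be called non-confining. They have $N_f\ge4$, and Rains proved~\cite[Sections 3 and 4]{Rains} that
\be\label{dual}
I_T(u)=I_{\tl T}(u')\prod_{\text{mesons}}\Gamma(w),
\ee
where $\tl T$ is obtained by interchanging $N$ and $\tl N$. For Intriligator--Pouliot (IP) and Seiberg duality, respectively,
\be\label{maps}
u'_r=\frac\sigma2-u_r\,;\qquad\qquad
u'_i=\frac1{\tl N}\sum_ku_k-u_i\,,\quad
\tl u'_j=\frac1{\tl N}\sum_l\tl u_l-\tl u_j\,.
\ee
The mesons of $\tl T$ equal $\sigma-w$, and we say that they are \emph{flipped}. The baryons and antibaryons of $\tl T$ equal those of $T$. Consequently the function
\be\label{F}
\F_T(u)=I_T(u)\prod_wD\bigl(w(u)\bigr)
\ee
is invariant under both dualities. It is also invariant under \emph{relabellings}. By these we mean flavour permutations, charge conjugation $u_i\leftrightarrow\tl u_i$, the identification $SU(2)=Sp(2)$, and shifts of $u$ that act on the fugacities $e(u_r)$ as an element of the centre of the gauge group.

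For $SU(2)$ with $N_f=4$ put $v_r=u_r-\sigma/4$. The $56$ functions $\pm(w-\sigma/2)=\pm(v_r+v_s)$ are the weights of the fundamental representation of $E_7$. IP duality acts as $v\to-v$. Its product with Seiberg duality is the duality of Ref.~\cite{CSST}, which acts as the reflection in the root $\frac12(1,1,1,1,-1,-1,-1,-1)$. Together with $S_8$ these maps generate $W(E_7)$~\cite{Rains,SV}.

We can now formulate the problem. Call an affine map real if its linear part is real; its constant part may be any complex vector. An \emph{index identity} is a relation
\be\label{id}
I_T(u)=g(u)\,I_{T'}\bigl(\varphi(u)\bigr),\qquad
g(u)=h(u)\prod_\alpha\Gamma\bigl(\ell_\alpha(u)\bigr)^{n_\alpha}.
\ee
Here $\varphi:U_T\to U_{T'}$ is an invertible real affine map. The product is finite, the $\ell_\alpha$ are non-constant real affine functions, $n_\alpha\in\Z$, and $h$ is holomorphic and nowhere zero. The factor $g$ accounts for arbitrary singlets on either side, and also for a Casimir energy prefactor. A \emph{frame} of $T$ is an index identity taken up to relabellings of $T'$. Our main result is the following.

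\begin{quote}\em
Let $T$ be non-confining. In every identity~\eqref{id}, the map $\varphi$ is a composition of relabellings and of the dualities~\eqref{maps}. The factor $g$ equals $\prod\Gamma(w)$, taken over the moduli of $T$ that $\varphi$ flips.
\end{quote}

\section{Duality in the presence of arbitrary singlets}

We first show that for a non-confining theory $\F_T$ is entire and does not vanish identically on any affine hyperplane. We then deduce what an index identity must do to the moduli.

\subsection{Poles}\label{poles}

The singularities of these integrals were analysed in the appendix of Ref.~\cite{Rains}. We give a short derivation of what we need. It removes spurious poles by comparing the two sides of a transformation, a device also used in Ref.~\cite{vdB}.

Enlarge the set of moduli by allowing repeated labels. This gives $u_r+u_s$ with $r\le s$ in the symplectic case. In the unitary case it gives the mesons and the sums $\sum_i\mu_iu_i$ and $\sum_j\mu_j\tl u_j$, where the integers $\mu_i\ge0$ add up to $N$. Let $\A_T$ be the locally finite union of the hyperplanes on which $D(w)=0$ for some $w$ in the enlarged set.

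The symplectic index is holomorphic off $\A_T$~\cite[Section 3]{Rains}. To treat the unitary one, let $f$ be the integrand of~\eqref{SU}, viewed as a function of $N$ independent variables $z_k=e(x_k)$. Since $1/\bigl(\Gamma(x)\Gamma(-x)\bigr)$ is entire, the poles of $f$ in each variable lie at the inner points $p^aq^be(\tl u_j)$ and the outer points $p^{-a}q^{-b}e(-u_i)$, with $a,b\ge0$. Expand the constraint $z_1\cdots z_N=1$ in a Fourier series and sum its two halves. For $\im u_r>0$ and small $\epsilon$ this gives
\be
I_T=\frac{\kappa^{N-1}}{N!}
\Bigl(\oint_{|z_k|=1-\epsilon}-\oint_{|z_k|=1+\epsilon}\Bigr)
\frac{f(z)}{1-z_1\cdots z_N}\prod_k\frac{dz_k}{2\pi iz_k}\,.
\ee

In the first integral, replace each contour by a circle $|z|=\rho$ together with small loops around the finitely many inner points outside this circle. Let $M\ge1$ bound $|z|$ on the loops. Choose $\rho$ so small that $\rho M^{N-1}<1$ and that all outer points lie outside the circle. For $u\notin\A_T$ no inner point is an outer point, and no product of $N$ inner points equals $1$. So the loops can be chosen to enclose no outer point, with $z_1\cdots z_N\ne1$ on and inside them. By Cauchy's theorem the result does not depend on these choices, and it is holomorphic in $u$.

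At a generic point of an antibaryonic hyperplane of $\A_T$, the inner points in question are distinct simple poles. Evaluating the loops gives finitely many holomorphic terms, each divided by at most one factor $1-z_1\cdots z_N$. The second integral is treated in the same way after $z\to1/z$. Thus $I_T$ is holomorphic off $\A_T$, with at most simple poles along the baryonic and antibaryonic hyperplanes.

Since $\F_T(u)=\F_{\tl T}(u')$, a singular hyperplane of $\F_T$ must belong to both $\A_T$ and $\A_{\tl T}$. In terms of $u$, the enlarged moduli of $\tl T$ are the flipped mesons and, in the unitary case, the sums $\sum_i(1-\mu'_i)u_i$ and $\sum_j(1-\mu'_j)\tl u_j$, where the $\mu'_i\ge0$ add up to $\tl N$.

Two hyperplanes can coincide only if their coefficient vectors are proportional modulo $\one$. In the symplectic case this forces the same pair $r,s$. In the unitary case a meson vector is non-constant both on the quarks and on the antiquarks. Each of the other vectors vanishes on one of these two sets. It is non-constant on the other, because its integer entries add up to $N$ and $0<N<N_f$. So proportional vectors are of the same kind, and the two hyperplanes come from the same meson or have $\mu_i=1-\mu'_i$.

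The first option is impossible, since $D(w)$ and $D(\sigma-w)$ have no common zero. The second gives $\mu_i\in\{0,1\}$, a true baryon or antibaryon, whose simple pole is cancelled by the factor $D(w)$ in~\eqref{F}. Hence $\F_T$ has no singularities in codimension one, and by Hartogs' theorem it is entire.

\subsection{Zeros}\label{zeros}

Suppose that $\F_T$ vanishes on a hyperplane $P=\{n\cdot u=c\}$, where $n\in\mathbb C^{2N_f}$ is not a multiple of $\one$. We obtain a contradiction by giving a mass to one flavour and using induction on $N_f$.

Let $r,s$ be the labels of a meson, and let $S$ be the hyperplane $u_r+u_s=\sigma$. On $S$ the contributions of these two fields cancel in the integrand. What remains is the index of the theory $T^-$ with one flavour less. Therefore
\be\label{mass}
\F_T\big|_S=\F_{T^-}\prod_{w\text{ contains }r\text{ or }s}D(w)\,.
\ee
The modulus $u_r+u_s$ contributes the constant $D(\sigma)\ne0$. If $T^-$ confines, then $\F_{T^-}=\prod D(\sigma-w)$, taken over its own moduli. Otherwise $\F_{T^-}$ vanishes on no hyperplane, by the induction hypothesis.

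Let $e_r$ denote the standard basis vectors. If $n$ is not a combination of $\one$ and $e_r+e_s$, then $P\cap S$ is a hyperplane in $S$. One of the factors $D(w)$ or $D(\sigma-w)$ in~\eqref{mass} must vanish on it, so this $w$ is constant on $P\cap S$. In either case, for every meson $r,s$ we have
\be\label{n}
n=a\one+b\,(e_r+e_s)+d\,w .
\ee
Here $w$ stands for the indicator vector of a modulus other than $u_r+u_s$. If $T^-$ does not confine, $w$ contains exactly one of the labels $r,s$.

\paragraph{Four flavours.} The only non-confining theory with $N_f=4$ is $SU(2)$, and every pair of labels is a meson. By~\eqref{n}, after subtracting a multiple of $\one$ we may assume that at least four of the eight entries of $n$ vanish. Apply~\eqref{n} to two of these labels $r',s'$, with coefficients $a',b',d'$ and modulus $w'$.

If $d'=0$, a third vanishing entry gives $a'=0$, and then $b'=0$ and $n=0$. So $d'\ne0$. Since $n_{r'}=n_{s'}$, the modulus $w'$ contains neither $r'$ nor $s'$. Of the other six entries of $n$, four equal $a'$ and two equal $a'+d'$. At least two of the six vanish. Up to scale and permutations, therefore,
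\[
n=e_1+e_2\qquad\text{or}\qquad n=e_1+e_2+e_3+e_4\,.
\]
The second vector violates~\eqref{n} for $(r,s)=(1,5)$. Its other six entries are $(1,1,1,0,0,0)$, whereas~\eqref{n} makes at least four of them equal.

It remains to exclude $P=\{u_1+u_2=c\}$. For $(r,s)=(1,3)$ the only non-constant factor in~\eqref{mass} that is constant on $P\cap S$ is $D(u_1+u_2)$. For $(r,s)=(3,4)$ it is $D(\sigma-u_1-u_2)$. So $P$ would have to satisfy
\be\label{clash}
D(c)=0\qquad\text{and}\qquad D(\sigma-c)=0 ,
\ee
which is impossible.

\paragraph{More flavours.} Let $N_f\ge5$. By the invariance of $\F_T$ under duality and the identification $SU(2)=Sp(2)$, it suffices to treat symplectic theories with $\tl N\ge2$ and unitary ones with $N,\tl N\ge3$. For these $T^-$ does not confine.

Apply~\eqref{n} once. The vector $n$ equals $a$ on the set $K$ of labels outside $\{r,s\}$ and $w$. In the symplectic case $K$ has at least seven elements. In the unitary case it contains at least three quarks and three antiquarks. So $K$ contains a meson $r',s'$ and one more label. Now apply~\eqref{n} to $r',s'$. As $w'$ contains exactly one of them, $n_{r'}=n_{s'}$ gives $d'=0$. The extra label gives $a'=a$, and then $b'=0$. Thus $n$ is a multiple of $\one$, a contradiction.

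\subsection{Matching the moduli}\label{match}

We need a fact about functions of one variable.

\begin{quote}\em
Let $\lambda>0$ and $\nu\in\{0,1\}$. Suppose that $D(x)/D(\lambda x+c)^\nu$ has the same divisor as a finite product $\prod_\alpha\Gamma(\lambda_\alpha x+c_\alpha)^{n_\alpha}$ with real $\lambda_\alpha\ne0$. Then $\nu=1$, $\lambda=1$ and $c\in\Z$.
\end{quote}

By the reflection formula we may take all $\lambda_\alpha>0$. The hypothesis says that the two functions
\be\label{two}
\frac{D(x)}{D(\lambda x+c)^\nu}\prod_\alpha D(\lambda_\alpha x+c_\alpha)^{n_\alpha}
\qquad\text{and}\qquad
\prod_\alpha D(\sigma-\lambda_\alpha x-c_\alpha)^{n_\alpha}
\ee
have the same divisor $X$. The first divisor lies in a lower half-plane and the second in an upper half-plane. So $X$ is supported on finitely many horizontal lines.

For real $\omega$ and complex $s$, put $\chi(x)=\exp(s\im x+2\pi i\omega\re x)$. For a divisor $Y$ define
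\[
Z(Y)=\sum_y\ \lim_{L\to\infty}\frac1{2L}\sum_{\im x=y,\ |\re x|\le L}Y(x)\,\chi(x)\,.
\]
The zeros of $D(\lambda x+c)$ are $x=(m-c-a\tau_1-b\tau_2)/\lambda$, with $m\in\Z$ and $a,b\ge0$. For this divisor the sum converges when $\re s>0$, and equals
\be\label{Z}
Z_{\lambda,c}=\begin{cases}
\dfrac{\lambda\,\chi(-c/\lambda)}{\bigl(1-\chi(-\tau_1/\lambda)\bigr)\bigl(1-\chi(-\tau_2/\lambda)\bigr)}&\text{if }\omega/\lambda\in\Z,\\[10pt]
0&\text{otherwise.}
\end{cases}
\ee
The zeros of $D(\sigma-\lambda x-c)$ are obtained by replacing $-a,-b$ with $a+1,b+1$. The sum now converges when $\re s<0$, and it equals \emph{the same} meromorphic function~\eqref{Z}.

The function $Z(X)$ is a finite sum, hence entire in $s$. We compute it from each of the two expressions~\eqref{two} and continue analytically. All terms labelled by $\alpha$ cancel, leaving $Z_{1,0}=\nu Z_{\lambda,c}$ for all $\omega$ and $s$. Taking $\omega=1$ gives $\nu=1$ and $1/\lambda\in\Z$. Taking $\omega=\lambda$ gives $\lambda\in\Z$, so $\lambda=1$. Finally $\chi(-c)=1$ for $\omega=1$ and all $s$, which means $c\in\Z$. This proves the statement.

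Now consider an identity~\eqref{id} with $T$ non-confining. Fix a modulus $w$ of $T$, and compare the orders of the two sides along the parallel hyperplanes $w(u)=x$, $x\in\mathbb C$. By Sections~\ref{poles} and~\ref{zeros}, the orders of $I_T$ are those of $1/D(x)$. The orders of $g$ are those of a product of $\Gamma$ functions of $x$. If $T'$ were confining, the same would hold for the whole right-hand side, and we would have the excluded case $\nu=0$.

So $T'$ is non-confining. At most one of its moduli, pulled back by $\varphi$, has the form $w'=\lambda x+c$. If $\lambda<0$, we replace $D(w')$ by $D(\sigma-w')$ at the cost of one more $\Gamma$ function. The statement above then shows that such a modulus exists and fixes it. The same reasoning applies with $T$ and $T'$ interchanged. We conclude that \emph{there is a bijection $w\leftrightarrow w'$ between the moduli of the two theories such that, for each $w$,}
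\be\label{M}
w'\equiv w\qquad\text{or}\qquad w'\equiv\sigma-w\,.
\ee
Here and below, primed quantities are regarded as functions of $u$ through $\varphi$.

\section{Solving the matching condition}

Since $\varphi$ is invertible, the two theories have the same $N_f$. We may compose $\varphi$ with known dualities on either side. So we may assume that each unitary theory has $N\le N_f/2$, and we count $SU(2)$ as symplectic. The number of moduli is
\[
N_f^2+2\binom{N_f}2\quad\text{for }Sp(2N),\qquad\qquad
N_f^2+2\binom{N_f}N\quad\text{for }SU(N).
\]
The binomial coefficient increases strictly for $N\le N_f/2$. Hence either both theories are symplectic, or both are $SU(N)$ with the same $N\ge3$.

In both cases the linear parts of the moduli form the same set of vectors in $V$ for $T$ and for $T'$. By~\eqref{M}, the map $L$ induced by $\varphi$ on $V$ permutes these vectors up to sign, and a minus sign means a flip. Therefore $L$ preserves the positive definite tensor $\sum_ww\otimes w$. It is orthogonal for the scalar product on $V$ inverse to this tensor.

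\subsection{Symplectic theories}

By permutation symmetry, the invariant scalar product is a multiple of the standard one. We normalize it so that
\be\label{gram}
(e_r+e_s,\,e_k+e_l)=|\{r,s\}\cap\{k,l\}|-\frac2{N_f}\,.
\ee

Let $N_f\ge5$. For distinct mesons the product~\eqref{gram} takes the two values $1-2/N_f$ and $-2/N_f$. These are non-zero and differ in absolute value. So $L$ preserves the relation of sharing a label, and the sign is the same for all mesons. A maximal family of more than three pairwise intersecting pairs consists of all the pairs containing one label. Hence the permutation of the mesons comes from a permutation of flavours, which we undo.

Either no meson is flipped or all of them are. In the second case we apply IP duality to $T'$. We are left with
\be\label{same}
u'_r+u'_s\equiv u_r+u_s\qquad\text{for all }r\ne s .
\ee
Summing over $N_f$ disjoint pairs and taking imaginary parts shows that the anomaly constraints coincide. So the gauge groups are the same. Moreover, \eqref{same} implies that the differences $u'_r-u_r$ are either all integers or all half-integers. This is a relabelling.

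For $N_f=4$ the two values of~\eqref{gram} are $\pm\frac12$, and the argument above fails. Here $L$ is an isometry permuting the $56$ weights. It therefore permutes their differences of squared length $2$, which are the roots of $E_7$. This root system has no diagram automorphisms, so $L\in W(E_7)$. Every element of $W(E_7)$ is realized by known dualities. After composing with them we have $L=1$, and~\eqref{M} again reduces to~\eqref{same}.

\subsection{Unitary theories}

Now $3\le N\le N_f/2$. Write the linear parts of $u_i$ and $\tl u_j$ as $\alpha_i+\beta$ and $\tl\alpha_j-\beta$, with $\sum\alpha_i=\sum\tl\alpha_j=0$. The linear parts of the moduli are
\[
\alpha_i+\tl\alpha_j\,,\qquad\alpha_I+N\beta\,,\qquad\tl\alpha_J-N\beta\,,
\]
where $\alpha_I=\sum_{i\in I}\alpha_i$. A direct summation gives
\[
\sum_ww\otimes w=\Lambda\sum_i(\alpha_i\otimes\alpha_i+\tl\alpha_i\otimes\tl\alpha_i)
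+2N^2\binom{N_f}N\beta\otimes\beta\,,\qquad
\Lambda=N_f+\binom{N_f-2}{N-1}.
\]
So the span of the $\alpha_i$, the span of the $\tl\alpha_j$ and $\beta$ are mutually orthogonal. Normalize the scalar product by $(\alpha_i,\alpha_k)=\delta_{ik}-1/N_f$. The squared lengths are then
\[
\frac{2(N_f-1)}{N_f}\quad\text{for mesons},\qquad
\frac{N\tl N}{N_f}+\frac{\Lambda}{2\binom{N_f}N}\quad\text{for baryons and antibaryons}.
\]
The second number is always larger. For $N_f\ge7$ this follows from $N\tl N\ge3(N_f-3)\ge2(N_f-1)$. For $N_f=6$ the two numbers are $5/3$ and $9/5$. Thus $L$ maps mesons to mesons, up to sign.

Arrange the mesons in an $N_f\times N_f$ matrix. Two distinct mesons have scalar product $1-2/N_f$ if they share a row or a column, and $-2/N_f$ otherwise. As before, $L$ preserves this relation and has the same sign on all mesons. The rows and columns are the maximal families of pairwise related mesons. So $L$ permutes the rows and the columns and possibly transposes the matrix. These operations are flavour permutations and charge conjugation, which we undo.

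If the mesons are flipped, we apply Seiberg duality to $T'$. We now have $u'_i+\tl u'_j\equiv u_i+\tl u_j$ for all $i,j$. Summing over $i=j$ shows that the gauge groups are the same at this stage too. The map $L$ fixes all $\alpha_i$ and $\tl\alpha_j$. Being orthogonal, it sends $\beta$ to $\pm\beta$.

If the sign is positive, then $L=1$ and all moduli satisfy $w'\equiv w$. The mesons give $u'_i\equiv u_i+\delta$ and $\tl u'_j\equiv\tl u_j-\delta$ for a constant $\delta$. The baryons give $N\delta\in\Z$. This is a relabelling.

If the sign is negative, a baryon of $T'$ has linear part $\alpha_I-N\beta$. By the $\beta$ component it can match only an antibaryon or a flipped baryon of $T$. The first is excluded because $\alpha_I\neq0$. So all baryons are flipped, and similarly all antibaryons. As far as the flavour charges go, this is possible for $N_f=2N$, where $-\alpha_I=\alpha_{I^c}$. It would generalize the dual of Ref.~\cite{CSST}. However, the average of the baryons plus the average of the antibaryons equals $N\tl N\sigma/N_f$ in both theories. The imaginary part of~\eqref{M} then requires
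\[
\frac{N\tl N}{N_f}=2-\frac{N\tl N}{N_f}\,,\qquad\text{that is,}\qquad(N-1)(\tl N-1)=1 .
\]
This holds only for $SU(2)$ with four flavours, so the negative sign is excluded.

\subsection{Counting the frames}

We have shown that $\varphi$ is a composition of relabellings and dualities. Each of these preserves $\F$, so $\F_T=\F_{T'}\circ\varphi$. From~\eqref{F} and~\eqref{id},
\[
g=\frac{\prod D(w')}{\prod D(w)}=\prod_{w\text{ flipped}}\Gamma(w)\,.
\]
This completes the proof of the main result. The factor $g$ is the contribution of one singlet for each flipped modulus. Since $w+w'\equiv\sigma$, this singlet has the charges needed to multiply the corresponding magnetic composite in the superpotential, as it does in the known duals.

For $SU(2)$ with $N_f=4$ the frames are the $72$ cosets of $S_8$ in $W(E_7)$. For $SU(2)$ with $N_f\ge5$ there are two symplectic frames, the theory itself and its IP dual. Every other frame has gauge group $SU(N_f-2)$. It is obtained by splitting the $2N_f$ doublets into two halves and applying Seiberg duality. Different unordered splittings flip different moduli, so there are $\frac12\binom{2N_f}{N_f}$ such frames. Theories dual to $SU(2)$ have the same number of frames. In all remaining cases either no meson is flipped or all are, which gives two frames. This proves the first four lines of Table~\ref{tab}.

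\section{$Sp(2N)$ with an antisymmetric tensor}

The second family of SV has gauge group $Sp(2N)$ with $N\ge2$, eight fundamentals, and an antisymmetric tensor with chemical potential $\eta$. Its index is~\eqref{Sp} with the extra factor $\Gamma(\eta)^N\prod_{k<l}\Gamma(\eta\pm x_k\pm x_l)$ in the integrand. The anomaly constraint is
\[
\sum_{r=1}^8u_r+(2N-2)\eta=2\sigma .
\]
We use $u\in\mathbb C^8$ as coordinates and work in the region $\im\eta>0$. The moduli that we need are $w=u_r+u_s+k\eta$, with $r<s$ and $0\le k<N$. We define $\F$ by~\eqref{F} with these moduli.

Put $v_r=u_r-\sigma/4+(N-1)\eta/4$, so that $\sum_rv_r=0$. The functions $\pm(w-\sigma/2)$ form $56$ strings
\be\label{strings}
v+j\eta\,,\qquad j=-\tfrac{N-1}2,\ -\tfrac{N-3}2,\ \dots,\ \tfrac{N-1}2\,,
\ee
where $v$ runs over the weights $\pm(v_r+v_s)$ of $E_7$. We quote three facts from Ref.~\cite{Rains} (Sections 6 and 9 and the appendix).
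\begin{enumerate}
\item The index is meromorphic for $\im\eta>0$. It is holomorphic away from the zeros of the functions $D(u_r+u_s+k\eta)$ with $r\le s$ and $k\ge0$.
\item The function $\F$ is invariant under $W(E_7)$ acting on the $v_r$ at fixed $\eta$.
\item At $u_7+u_8=\sigma$ the index equals $\prod_{k=1}^N\Gamma(k\eta)\prod\Gamma(w)$, where $w$ runs over the moduli with $r<s\le6$.
\end{enumerate}

Consider an identity~\eqref{id} between two such theories, of ranks $N,N'\ge2$. We assume that it holds on the set $\Omega$ where $\im\eta>0$ and $\im\eta'>0$, and that $\Omega$ is not empty. No other relation between $\eta'$ and $\eta$ is assumed. We claim that \emph{$N'=N$, and $\varphi$ is an element of $W(E_7)$ up to a relabelling.}

First fix $\eta$ so that $p$, $q$ and $e(\eta)$ are multiplicatively independent. This excludes only countably many values. For any $x$ and any integers $k,k'$, the functions $D(x+k\eta)$ and $D(\sigma-x+k'\eta)$ then cannot vanish together. Otherwise $p^aq^be(\eta)^{k+k'}=1$ with $a,b\ge1$. Comparing fact~1 with its image under $v\to-v$, as in Section~\ref{poles}, we find that $\F$ is entire on this slice.

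By fact~3, the restriction of $\F$ to $u_r+u_s=\sigma$ is a non-zero constant times a product. Its factors are $D(w)$ for the moduli containing exactly one of $r,s$, and $D(\sigma-w)$ for those containing neither. The four-flavour argument of Section~\ref{zeros} applies unchanged, except that~\eqref{clash} becomes $D(c+k\eta)=D(\sigma-c-k'\eta)=0$. This is again impossible. The allowed slices are dense, so $\F$ has order zero along every hyperplane in $\mathbb C^8$ that is not of the form $\eta=\text{const}$.

Let $\Pi$ be the span of the linear parts of $\eta$ and $\eta'$. Every hyperplane with a real normal outside $\Pi$ meets $\Omega$. Section~\ref{match} therefore gives the matching~\eqref{M} for all moduli whose linear parts lie outside $\Pi$. On the level of linear parts, each string of either theory is contained in $\Pi$ or is disjoint from it.

Suppose that $\Pi$ is a plane. Then $\eta'$ has a non-zero projection $\xi$ modulo $\eta$, which is a vector in the weight space of $E_7$. At most two of the strings~\eqref{strings} lie in $\Pi$. Each member of the other strings belongs to a primed string of length at least two outside $\Pi$. Hence, for at least $54$ weights $v$, one of the vectors $v\pm\xi$ is also a weight.

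All weights have squared length $3/2$, and distinct weights are at squared distance at least $2$. So $|\xi|^2\ge2$, and $|(v,\xi)|=|\xi|^2/2$ for these $54$ weights. On the other hand, $\sum_v(v,\xi)^2=\frac{56}7\cdot\frac32|\xi|^2=12|\xi|^2$. This gives $\frac{54}4|\xi|^4\le12|\xi|^2$, or $|\xi|^2\le8/9$, a contradiction.

Thus $\Pi$ is a line, and~\eqref{M} holds for all moduli. Strings are mapped to strings, so $N'=N$. Comparing neighbouring members gives $\eta'\equiv\pm\eta$, and the sign is positive because $\Omega$ is not empty. The centres of the strings are permuted, so the linear part of $\varphi$ acts on the $v_r$ as an element of $W(E_7)$. We remove this element by fact~2. The moduli with $k=0$ then give~\eqref{same}, which is a relabelling. This proves the claim and the last line of Table~\ref{tab}.

\section{Reduction to $N_f=3$}

The assumption that $T$ does not confine cannot be dropped. If $T$ and $T'$ are s-confining and have the same $N_f$, then~\eqref{id} holds for \emph{every} $\varphi$, with $g=\prod\Gamma(w)/\prod\Gamma(w')$. In field theory one flips all the composites of $T'$, which makes that sector massive, and adds the Wess--Zumino description of $T$. So for $SU(2)$ with $N_f=3$ the index alone selects no finite list of duals.

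The $36$ theories of Refs.~\cite{SV,Kh} are distinguished by their origin in $N_f=4$. The mass term corresponds to one modulus, say $u_7+u_8$. In a frame where this modulus is flipped, the deformation is linear in a singlet and breaks the gauge group. In a frame where it is not flipped, the deformation is a quark mass and leaves an $SU(2)$ theory with three flavours~\cite{Kh}.

The modulus is not flipped in the electric frame. It is not flipped in the $\binom63=20$ frames of the type of Ref.~\cite{CSST} that put the labels $7$ and $8$ in different halves, or in the $\binom62=15$ Seiberg frames that put them in the same half. It is flipped in the remaining $36$ frames. This reproduces the count $1+20+15$ of Ref.~\cite{Kh}. By our main result there are no other frames at $N_f=4$, so no further three-flavour dual can arise in this way.

\begin{thebibliography}{99}
\bibitem{Rom} C.~R\"omelsberger, Nucl. Phys. B {\bf747} (2006) 329, hep-th/0510060; arXiv:0707.3702.
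\bibitem{Kinney} J.~Kinney, J.~Maldacena, S.~Minwalla and S.~Raju, Commun. Math. Phys. {\bf275} (2007) 209, hep-th/0510251.
\bibitem{DO} F.~A.~Dolan and H.~Osborn, Nucl. Phys. B {\bf818} (2009) 137, arXiv:0801.4947.
\bibitem{Rains} E.~M.~Rains, \emph{Transformations of elliptic hypergeometric integrals}, Ann. of Math. {\bf171} (2010) 169, math/0309252.
\bibitem{SV} V.~P.~Spiridonov and G.~S.~Vartanov, \emph{Superconformal indices for $\mathcal N=1$ theories with multiple duals}, Nucl. Phys. B {\bf824} (2010) 192, arXiv:0811.1909.
\bibitem{Kh} A.~Khmelnitsky, \emph{Interpreting multiple dualities conjectured from superconformal index identities}, JHEP {\bf03} (2010) 065.
\bibitem{Seiberg} N.~Seiberg, Nucl. Phys. B {\bf435} (1995) 129, hep-th/9411149.
\bibitem{IP} K.~Intriligator and P.~Pouliot, Phys. Lett. B {\bf353} (1995) 471, hep-th/9505006.
\bibitem{CSST} C.~Cs\'aki, M.~Schmaltz, W.~Skiba and J.~Terning, Phys. Rev. D {\bf56} (1997) 1228, hep-th/9701191.
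\bibitem{DG} T.~Dimofte and D.~Gaiotto, \emph{An $E_7$ surprise}, arXiv:1209.1404.
\bibitem{RZ} S.~S.~Razamat and G.~Zafrir, \emph{$E_8$ orbits of IR dualities}, arXiv:1709.06106.
\bibitem{BBS} S.~Bajeot, S.~Benvenuti and M.~Sacchi, \emph{Sequential deconfinement and self-dualities in 4d $\mathcal N=1$ gauge theories}, arXiv:2206.11364.
\bibitem{NO} Y.~Nakayama and T.~Okazaki, \emph{Interior zeros of supersymmetric indices}, arXiv:2607.28143.
\bibitem{Spi} V.~P.~Spiridonov, \emph{On the elliptic beta function}, Russ. Math. Surveys {\bf56} (2001) 185.
\bibitem{vdB} F.~J.~van de Bult, \emph{An elliptic hypergeometric integral with $W(F_4)$ symmetry}, arXiv:0909.4793.
\end{thebibliography}

\end{document}
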